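\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Sub}{\operatorname{\mathbf{Sub}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{con}{Conjecture}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\numberwithin{equation}{section}

\begin{document}

\title{The Subnormalizer Conjecture beyond $p$-solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We prove the strong form of the Subnormalizer Conjecture of Moret\'o and Rizo for every finite group with no nonabelian composition factor of order divisible by $p^2$. The Sylow $p$-subgroups of the group itself are arbitrary.
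\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite and $p$ is a prime. The \textbf{subnormalizer} $\Sub_G(x)$ of an element $x\in G$ is the subgroup generated by all $g\in G$ for which $\langle x\rangle$ is subnormal in $\langle x,g\rangle$. For $\X\subseteq G$, let $\Irr^{\X}(G)$ be the set of irreducible characters of $G$ that do not vanish identically on $\X$, and put $\Irr^x(G)=\Irr^{\{x\}}(G)$.

Alperin asked for local rules that determine character values. Moret\'o and Rizo have proposed the following answer (see \cite{Mo}).

\begin{con}[Subnormalizer Conjecture]
For every $p$-element $x$ of a group $G$, there is a bijection $\chi\mapsto\chi'$ from $\Irr^x(G)$ to $\Irr^x(\Sub_G(x))$ with $\chi'(1)_p=\chi(1)_p$ and $\mathbb{Q}(\chi'(x))=\mathbb{Q}(\chi(x))$.
\end{con}

The \textbf{strong form} asks that $\chi'(x)=\pm\chi(x)$. If $x$ belongs to only one Sylow $p$-subgroup $P$, then $x$ is called \textbf{picky} and $\Sub_G(x)=\bN_G(P)$. This case is the Picky Conjecture, which refines the McKay Conjecture for groups that have picky elements.

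Mart\'inez Madrid \cite{MM} proved the strong form for symmetric groups when $x$ is picky or $p=2$. Groups of Lie type are treated by Malle \cite{Ma} and by Malle and Schaeffer Fry \cite{MS}. The work closest to ours is that of Moret\'o, Navarro and Rizo \cite{MNR}, who proved the strong form for picky elements of $p$-solvable groups with $p$ odd, and the subsequent study of subnormalizers in $p$-solvable groups by Souza \cite{So}.

These results concern either $p$-solvable groups or groups that are close to simple. Here we allow arbitrary extensions of $p$-solvable groups and simple groups with Sylow $p$-subgroups of order $p$. Let $\mathcal{C}_p$ be the class of groups with no nonabelian composition factor of order divisible by $p^2$. It is closed under subgroups, quotients and extensions.

\begin{thml}\label{thmA}
Let $p$ be odd, let $G\in\mathcal{C}_p$ and let $x\in G$ be a $p$-element. Then there is a bijection $\chi\mapsto\chi'$ from $\Irr^x(G)$ to $\Irr^x(\Sub_G(x))$ such that
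\begin{itemize}
\item[(I)] $\chi'(1)_p=\chi(1)_p$,
\item[(II)] $\chi'(x)=\pm\chi(x)$.
\end{itemize}
\end{thml}

We deduce this from a statement about transitive actions, in which one bijection and one choice of signs serve many elements. For $H\le G$, let $\X(G,H)$ be the set of $p$-elements of $H$ that fix exactly one coset of $H$ in $G$.

\begin{thml}\label{thmB}
Let $p$ be odd, let $H\le G$ and let $\X=\X(G,H)$. Suppose that the permutation group induced by $G$ on the cosets of $H$ lies in $\mathcal{C}_p$. Then there are a bijection $\chi\mapsto\chi'$ from $\Irr^{\X}(G)$ to $\Irr^{\X}(H)$ and signs $\varepsilon_\chi$ such that
\begin{itemize}
\item[(I)] $\chi'(1)_p=\chi(1)_p$,
\item[(II)] $\chi'(x)=\varepsilon_\chi\chi(x)$ for all $x\in\X$.
\end{itemize}
\end{thml}

Nothing is assumed about the kernel of the action. The case $H=\bN_G(P)$ gives the strong global picky conjecture of \cite{Mo} for $\mathcal{C}_p$.

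We do not settle the Subnormalizer Conjecture in general, and we prove nothing for $p=2$. For the strong form, some restriction on the composition factors is needed: it fails for $\mathrm{PSU}_3(p)$, whose Sylow $p$-subgroups have order $p^3$ \cite[Theorem 3.2]{Mo}.

The main difficulty is the following. As in \cite{MNR}, one is led to the relative Glauberman correspondence of Navarro, Tiep and Vallejo \cite{NTV}. Outside $p$-solvable groups, two corresponding characters can have different Clifford obstructions. We call the quotient of the two obstructions a Glauberman class. We prove that twisting by such a class leaves the relevant character values unchanged up to sign, even when the class is nontrivial.

Section \ref{Prel} collects the tools, including what we need about simple groups. In Section \ref{Classes} we show that Glauberman classes descend to quotient groups. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{Main}.

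\section{Preliminaries}\label{Prel}

From now on $p$ is odd. Our notation for characters follows \cite{I,N}.

\subsection{Elements with one fixed point}

\begin{lem}\label{fix}
Let $H\le G$.
\begin{itemize}
\item[(i)] A $p$-element $x$ lies in $\X(G,H)$ if and only if $\Sub_G(x)\le H$. In that case $p\nmid|G:H|$ and $\bC_G(x)\le H$. Also $x\in\X(G,U)$ if $H\le U\le G$, and $x\in\X(U,U\cap H)$ if $x\in U\le G$.
\item[(ii)] In a transitive $G$-set, the points fixed by at least one element of $\X(G,H)$ lie in a single $H$-orbit.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \cite[Proposition 2.6]{Ma}, $\Sub_G(x)$ is generated by the groups $\bN_G(P)$ with $x\in P\in\Syl_p(G)$. If $x\in\X(G,H)$, then $|G:H|\equiv1\pmod p$. So each such $P$ fixes the coset $H$ and no other, whence $\bN_G(P)\le H$. Conversely, let $\Sub_G(x)\le H$ and $x\in H^g$. Choose $P\in\Syl_p(G)$ with $x\in P\le H^g$. Then $P$ and $P^{g^{-1}}$ are conjugate in $H$, and $\bN_G(P)\le H$ gives $g\in H$. The other assertions follow.

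(ii) If $x\in\X(G,H)$ fixes a point $\theta$, then the $G_\theta$-orbit of the coset $H$ is the only $G_\theta$-orbit of cosets of length prime to $p$. If the same holds for $\theta^g$, then $H$ and $Hg^{-1}$ lie in one $G_\theta$-orbit. Thus $g\in G_\theta H$.
\end{proof}

In particular, a $p$-element with exactly one fixed point on a transitive $G$-set has exactly one fixed point on each quotient of that set.

Let $\X$ be a nonempty normal set of $p$-elements of a group $\Gamma$. We call $\Gamma$ \textbf{$\X$-connected} if every transitive $\Gamma$-set on which each $x\in\X$ has exactly one fixed point is a singleton.

\subsection{Projective characters}

Our $2$-cocycles are normalized and their values are roots of unity. We write $\Irr(\Gamma,b)$ for the set of irreducible projective characters of $\Gamma$ with factor set $b$. It is identified with $\Irr(G|\nu)$, where $G$ is a central extension of $\Gamma$ by a cyclic group $Z$ and $\nu\in\Irr(Z)$. We say that $(G,Z,\nu)$ \textbf{realizes} $b$. Every $p$-element of $\Gamma$ lifts to a $p$-element of $G$, and a change of lift multiplies all values by the same scalar.

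Let $K\trianglelefteq G$ and let $\theta\in\Irr(K)$ be $G$-invariant. Let $\cP$ be a projective representation associated with $\theta$, with factor set $c$, and write $[\theta]\in H^2(G/K,\CC^\times)$ for the class of $c$. For $K\le H\le G$, Clifford theory gives a bijection
\begin{equation}\label{cliff}
\Irr(H/K,c^{-1})\longrightarrow\Irr(H|\theta),\qquad \xi\mapsto(\tr\cP)\,\xi .
\end{equation}

Call a cocycle \textbf{$p$-normal} if its values have $p'$-order and it is trivial on every $p$-subgroup. In a central extension by a $p'$-group, each $p$-element has a unique lift that is a $p$-element. Hence every class of $p'$-order contains a $p$-normal cocycle, and the corresponding lifting of $p$-elements commutes with conjugation. Two cohomologous $p$-normal cocycles differ by the coboundary of a function that is $1$ on $p$-elements.

If $p\nmid\theta(1)o(\theta)$ and $x$ is a $p$-element fixing $\theta$, then $\theta$ has a unique extension $\hat\theta$ to $K\langle x\rangle$ whose determinant has $p'$-order \cite[Corollary 8.16]{I}. This is the \textbf{canonical extension}.

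\begin{lem}\label{can}
Let $\theta\in\Irr(K)$ be $G$-invariant with $p\nmid\theta(1)o(\theta)$. Then $[\theta]$ has $p'$-order. Each $p$-normal cocycle in $[\theta]$ is the factor set of some $\cP$ associated with $\theta$ such that $\tr\cP(x)=\hat\theta(x)$ for all $p$-elements $x\in G$.
\end{lem}

\begin{proof}
Taking determinants shows that the order of $[\theta]$ divides $\theta(1)o(\theta)$. If $\cP$ has a $p$-normal factor set, then the $p$-part of $\det\cP$ is a linear character of $G/K$. Since $p\nmid\theta(1)$, we can make it trivial by multiplying $\cP$ by one of its powers. The restriction of $\cP$ to $K\langle x\rangle$ then affords $\hat\theta$.
\end{proof}

The \textbf{table} of a set of characters on a set $\X$ of $p$-elements is the multiset of pairs
\[
\bigl(\chi(1)_p,\ \{\chi|_{\X},-\chi|_{\X}\}\bigr),
\]
where $\chi$ runs over the members of the set with $\chi|_{\X}\neq0$. We write $T(G)$, $T(G|\theta)$ and $T(\Gamma,b)$ for the tables of $\Irr(G)$, $\Irr(G|\theta)$ and $\Irr(\Gamma,b)$. Theorem \ref{thmB} says that $T(G)=T(H)$ on $\X(G,H)$. We use two observations repeatedly.
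\begin{itemize}
\item[(T1)] An equality of tables persists if the same linear map is applied to the functions on both sides and the degrees are multiplied by numbers with the same $p$-part. Restriction to a subset of $\X$ is an example.
\item[(T2)] If $Z$ is a central $p$-subgroup with $\X Z=\X$, then a nonzero function $\pm\chi|_{\X}$ determines the character of $Z$ under $\chi$. So an equality of tables holds separately over each character of $Z$.
\end{itemize}

\subsection{The Glauberman correspondence}

Let a $p$-group $R$ act on a $p'$-group $L$. The Glauberman correspondence $\theta\mapsto\theta^*$ is a bijection from the $R$-invariant members of $\Irr(L)$ to $\Irr(\bC_L(R))$. By \cite[Theorems 13.1, 13.6, 13.14 and 13.29]{I}, it has the following properties.
\begin{itemize}
\item[(G1)] $\theta_{\bC_L(R)}=e\theta^*+p\Delta$, where $p\nmid e$ and $\Delta$ is a character or zero.
\item[(G2)] If $R=\langle x\rangle$, there is a sign $\varepsilon$ with $\hat\theta(xc)=\varepsilon\theta^*(c)$ for all $c\in\bC_L(x)$.
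\item[(G3)] If $L_0\trianglelefteq L$ and $\theta_0\in\Irr(L_0)$ are $R$-invariant, then $\theta$ lies over $\theta_0$ if and only if $\theta^*$ lies over $\theta_0^*$.
\end{itemize}

\begin{thm}[Dade \cite{D2}; see Turull \cite{T}]\label{dade}
Let $L$ be a normal $p'$-subgroup of $G$, let $R$ be a $p$-subgroup with $LR\trianglelefteq G$, and let $\theta\in\Irr(L)$ be $G$-invariant. Then $[\theta]=[\theta^*]$ under the natural isomorphism $G/L\cong\bN_G(R)/\bC_L(R)$.
\end{thm}

Let $M\le L$, $\theta\in\Irr(L)$ and $\varphi\in\Irr(M)$ be $R$-invariant. Summing $\theta\bar\varphi$ over the $R$-orbits on $M$ and using (G1), we obtain
\begin{equation}\label{cong}
p\nmid[\theta_M,\varphi]\iff p\nmid[(\theta^*)_{\bC_M(R)},\varphi^*].
\end{equation}

Now let $G=LH$, where $L$ is a normal $p'$-subgroup, and put $M=L\cap H$. By coprime action, a $p$-element $x\in H$ lies in $\X=\X(G,H)$ if and only if $\bC_L(x)\le M$. Call $(\theta,\varphi)\in\Irr(L)\times\Irr(M)$ \textbf{linked} if $p\nmid[\theta_M,\varphi]$ and some $x\in\X$ fixes both characters. Part (i) below is a case of the relative Glauberman correspondence of \cite{NTV}.

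\begin{lem}\label{link}
In this situation the following hold.
\begin{itemize}
\item[(i)] For $x\in\X$, the linked pairs fixed by $x$ are the pairs of $x$-invariant characters with the same $\langle x\rangle$-Glauberman correspondent. They form a bijection between the $x$-invariant members of $\Irr(L)$ and of $\Irr(M)$.
\item[(ii)] If $(\theta,\varphi)$ is linked, then the characters linked to $\theta$ form one $H_\theta$-orbit, on which each element of $\X\cap H_\theta$ has exactly one fixed point. The same holds with $\theta$ and $\varphi$ interchanged.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{cong}, since $\bC_L(x)=\bC_M(x)$. Let $\Phi$ be the set of characters linked to $\theta$. By (i), each element of $\X\cap H_\theta$ fixes exactly one point of $\Phi$. Every point is fixed by some such element, so every $H_\theta$-orbit in $\Phi$ has length $1$ modulo $p$. A given $x\in\X\cap H_\theta$ therefore has a fixed point in every orbit, and so there is only one orbit. The argument for $\varphi$ is the same.
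\end{proof}

\subsection{Simple groups with Sylow subgroups of order $p$}

In this subsection $S$ is a nonabelian simple group with $|S|_p=p$. The next lemma is our only direct use of the classification of finite simple groups.

\begin{lem}\label{out}
The order of $\Out(S)$ is prime to $p$.
\end{lem}

\begin{proof}
As $p$ is odd, we may assume that $S$ is of Lie type. A diagonal or graph automorphism of order $p$ occurs only for $\mathrm{PSL}_n^{\pm}(q)$ with $p\mid(n,q\mp1)$, or for $p=3$ in types $E_6^{\pm}$, $D_4$ and ${}^3D_4$. In these cases $p^2$ divides $|S|$. In the remaining cases, $p\mid|\Out(S)|$ forces $q=q_0^p$. Now $p$ divides either $q$ or a factor $q^i\pm1$ of the order formula. In the latter case $p\mid q_0^i\pm1$, so $p^2\mid q^i\pm1$. The factor $q^8+q^4+1$ of $|{}^3D_4(q)|$ behaves in the same way for $p\ge5$. Thus again $p^2$ divides $|S|$.
\end{proof}

Let $X$ be the universal covering group of $S$. Its center is a $p'$-group, because $S$ has cyclic Sylow $p$-subgroups. Fix $Q_0\in\Syl_p(X)$, let $X_0=\bN_X(Q_0)$, and let $A$ be the stabilizer of $Q_0$ in $\Aut(X)$.

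Let $\xi$ be an irreducible character of $X$ or of $X_0$, afforded by $\rho$. Consider the pairs $(a,t)$, where $a\in A_\xi$ and $t$ is an invertible matrix with $t\rho(u)t^{-1}=\rho(a(u))$ for all $u$. They form a central extension $E_\xi$ of $A_\xi$ by $\CC^\times$, and $\rho$ defines a homomorphism $X_0\to E_\xi$. We say that $\xi$ and $\xi'$ have the \textbf{same type} if $A_\xi=A_{\xi'}$ and there is an isomorphism of central extensions $E_\xi\cong E_{\xi'}$ compatible with the maps from $X_0$. For $\xi\in\Irr(X)$ and $\xi'\in\Irr(X_0)$, this restates the central isomorphism of character triples in \cite[Chapter 10]{N}. It implies that $\xi$ and $\xi'$ lie over the same character of $\mathbf{Z}(X)$.

\begin{pro}\label{simple}
There is an $A$-equivariant bijection $\xi\mapsto\xi'$ from $\Irr_{p'}(X)$ to $\Irr(X_0)$ such that $\xi$ and $\xi'$ have the same type and $\xi(y)=\pm\xi'(y)$ for $1\ne y\in Q_0$.
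\end{pro}

\begin{proof}
Koshitani and Sp\"ath \cite[Theorem 1.1]{KS} proved the inductive Alperin--McKay condition for blocks with cyclic defect groups and $p$ odd. For defect one the local subgroup is $X_0$. Their theorem thus gives an $A$-equivariant bijection $\Omega\colon\Irr_{p'}(X)\to\Irr(X_0)$ that preserves types and sends each block to its Brauer correspondent. We adjust $\Omega$ so that it preserves values.

Write $\bC_X(Q_0)=Q_0\times C$ and $\Sigma=(Q_0\setminus\{1\})\times C$. Let $B$ be a block of $X$ of defect one, let $B'$ be its Brauer correspondent, and let $\gamma\in\Irr(C)$ lie under $B'$. We recall the following from \cite{D1} or \cite[Chapter VII]{F}. On $\Sigma$, each irreducible character of $B$ or $B'$ equals, up to a single sign, the sum of the distinct $X_0$-conjugates of $\lambda\times\gamma$ for some $\lambda\in\Irr(Q_0)$. The nonexceptional characters have $\lambda=1$. The exceptional characters $\chi_\lambda$ of $B$ and $\psi_\lambda=(\lambda\times\gamma)^{X_0}$ of $B'$ are indexed by the orbits of the stabilizer of $\gamma$ on the characters $\lambda\neq1$. The $\chi_\lambda$ all have the same sign and agree on $p$-regular elements.

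If there is only one such orbit, then all characters of $B$ and $B'$ agree on $\Sigma$ up to sign, and $\Omega$ needs no change. Suppose that there are at least two. The map $\chi_\lambda\mapsto\psi_\lambda$ is determined by the values on $\Sigma$, so it is $A$-equivariant. We claim that it preserves types.

Let $\mu\neq 1$ lie in an orbit different from that of $\lambda$. The stabilizer of $\lambda\times\gamma$ in $A$ centralizes $Q_0$, so it is also the stabilizer of $\mu\times\gamma$. By Lemma \ref{out}, it is the direct product of the image of $Q_0$ and a $p'$-group $A_1$. The group $X_0\rtimes A_1$ maps onto $A_2:=A_{\psi_\lambda}=A_{\psi_\mu}$, with kernel contained in $C\rtimes A_1$. Take a projective representation $\mathcal R$ of $C\rtimes A_1$ associated with $\gamma$, and induce $\lambda\otimes\mathcal R$ and $\mu\otimes\mathcal R$ to $X_0\rtimes A_1$. The results have the same factor set and the same scalars on that kernel. Hence $\psi_\lambda$ and $\psi_\mu$ have the same type.

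Since $\Sigma$ is a trivial intersection set with normalizer $X_0$, we have $(\psi_\lambda-\psi_\mu)^X=\pm(\chi_\lambda-\chi_\mu)$. So the multiplicities of $\psi_\lambda$ and $\psi_\mu$ in $(\chi_\lambda)_{X_0}$ differ by $1$. The Baer difference of $E_{\chi_\lambda}$ and $E_{\psi_\lambda}\cong E_{\psi_\mu}$ is a central extension of $A_2$ by $\CC^\times$. It acts on both multiplicity spaces, with $\CC^\times$ acting by scalar multiplication and $X_0$ acting trivially. The quotient of the two determinants splits this extension compatibly with $X_0$. This proves the claim.

Put $\chi_\lambda'=\psi_\lambda$. For nonexceptional $\xi$, start from $\Omega(\xi)$ and, as long as the current character is some $\psi_\lambda$, replace it by $\Omega(\chi_\lambda)$. As $\Omega$ is injective, this ends at a nonexceptional character $\xi'$ of $B'$. The resulting bijection is equivariant and preserves types and values up to sign.
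\end{proof}

Let $N=S_1\times\dots\times S_k\trianglelefteq\Gamma$ with each $S_i\cong S$, and let $x\in\Gamma$ be a $p$-element. If the $\langle x\rangle$-orbit of $S_i$ has length $\ell$, then $x^\ell$ induces on $S_i$ an inner automorphism of order $1$ or $p$, by Lemma \ref{out}. We call $x$ \textbf{full} on $N$ if this order is $p$ for every $i$. A full element normalizes exactly one Sylow $p$-subgroup of $N$. If $x$ is not full, say at $S_1$, then it centralizes the subgroup
\begin{equation}\label{diag}
D=\{s\,s^x\cdots s^{x^{\ell-1}}\mid s\in S_1\}\cong S.
\end{equation}
The next proof follows the treatment of products of simple groups in the reduction of the McKay Conjecture \cite{IMN}, while keeping track of values.

\begin{pro}\label{wreath}
Let $N\trianglelefteq\Gamma$ be as above and let $J$ be the normalizer in $\Gamma$ of a Sylow $p$-subgroup of $N$. For every cocycle $b$ on $\Gamma$, we have $T(\Gamma,b)=T(J,b)$ on the set of $p$-elements of $J$ that are full on $N$.
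\end{pro}

\begin{proof}
Let $(G,Z,\nu)$ realize $b$ and let $H$ be the preimage of $J$. The preimage of $N$ is $Z_p\times Y$, where $Y\trianglelefteq G$ is a quotient of $Z_{p'}\times X^k$ by a central subgroup. We may assume that $Y_0=Y\cap H$ is the image of $Z_{p'}\times X_0^k$. Then $G=YH$, and $H$ acts on $X^k$ through $A\wr\mathsf{S}_k$. Applying Proposition \ref{simple} to each component $\xi_i$ gives an $H$-equivariant bijection $\xi\mapsto\xi'$ from $\Irr_{p'}(Y)$ to $\Irr(Y_0)$. It preserves the character of $Z_{p'}$.

We claim that $[\xi]=[\xi']$ on $G_\xi/Y\cong H_\xi/Y_0$. Choose the identification with $X^k$ so that any two of the $\xi_i$ are equal or not $A$-conjugate. An intertwining matrix of $\xi$ for $h\in H_\xi$ is then $t_1\otimes\dots\otimes t_k$ followed by a permutation of equal tensor factors. Replacing each $t_i$ by its image under $E_{\xi_i}\cong E_{\xi_i'}$ gives an intertwining matrix of $\xi'$. This operation respects products, scalars and the representing matrices of $Y_0$, which proves the claim.

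By Burnside's transfer theorem, $[Q_0,X_0]=Q_0$. Thus $\xi$ and $\xi'$ have degree and determinantal order prime to $p$. Let $x\in H_\xi$ be a full $p$-element. In each $\langle x\rangle$-orbit of factors, of length $\ell$, choose an index $i$. Then $x^\ell$ acts on the $i$th factor as some $1\ne y_i\in Q_0$. We extend $\xi$ to $(Z_{p'}\times X^k)\rtimes\langle x\rangle$ by letting $x$ act on the tensor factors of each orbit as a cyclic shift composed with the matrix of $y_i$ in one position. Since $\ell$ is odd, this operator has determinant $1$. So we obtain the inflation of the canonical extension. The same applies to $\xi'$, and therefore
\[
\hat\xi(x)=\prod_i\xi_i(y_i)=\pm\prod_i\xi_i'(y_i)=\pm\hat\xi'(x).
\]
The sign is congruent to $\xi(1)/\xi'(1)$ modulo $p$, so it does not depend on $x$. By Lemma \ref{can} and \eqref{cliff}, $T(G_\xi|\xi)=T(H_\xi|\xi')$ on the full elements of $H_\xi$. Inducing with a common transversal gives $T(G|\xi)=T(H|\xi')$.

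If $\xi\in\Irr(Y)$ has degree divisible by $p$, then some $\xi_i$ has defect zero. The same product formula shows that if a full element $x$ fixes $\xi$, then every extension of $\xi$ to $Y\langle x\rangle$ vanishes at $x$. Hence the characters of $G$ over such $\xi$ vanish on all full elements. Now take the union over the orbits of $\xi$ and apply (T2).
\end{proof}

\section{Glauberman classes}\label{Classes}

Let $\X$ be a nonempty normal set of $p$-elements of $\Gamma$. A \textbf{datum} for $(\Gamma,\X)$ is a tuple $(G,H,L,\theta,\varphi)$ such that, with $M=L\cap H$:
\begin{itemize}
\item $L$ is a normal $p'$-subgroup of $G$, $G=LH$ and $G/L=\Gamma$;
\item $\theta\in\Irr(L)$ and $\varphi\in\Irr(M)$ are $H$-invariant, and $p\nmid[\theta_M,\varphi]$;
\item $\bC_L(x)\le M$ for every $p$-element $x\in H$ whose image lies in $\X$.
\end{itemize}
We identify $H/M$ with $\Gamma$ and call $[\theta][\varphi]^{-1}\in H^2(\Gamma,\CC^\times)$ a \textbf{Glauberman class} for $(\Gamma,\X)$. It has $p'$-order. Its restriction to a subgroup $\Delta$ that meets $\X$ is a Glauberman class for $(\Delta,\X\cap\Delta)$. When we pass to a quotient, $\X$ is replaced by its image.

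Suppose that $(\hat\Gamma,Z,\nu)$ realizes a $p$-normal cocycle, with $Z$ a $p'$-group. The fiber products of $G$ and $H$ with $\hat\Gamma$ over $\Gamma$, together with $\theta\times\nu$ and $\varphi\times\nu$, form a datum with the same class. So every Glauberman class comes from a datum in which $\varphi$ extends to $H$.

These classes can be nontrivial. Let $p=5$ and let $L$ be the extraspecial group of order $32$ formed by the signed even products of the standard generators of the Clifford algebra of $\mathbb{R}^5$. Let $G=L\rtimes\mathsf{A}_5$ and $H=\mathbf{Z}(L)\times\mathsf{A}_5$, and take $\theta$ and $\varphi$ faithful. This is a datum for the $5$-cycles, and its class is that of $\mathrm{SL}_2(5)$. Nevertheless, the irreducible characters of $\mathsf{A}_5$ and the faithful irreducible characters of $\mathrm{SL}_2(5)$ have the same nonzero values up to sign at an element of order $5$, namely $1$, $1$ and $(1\pm\sqrt5)/2$.

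\begin{lem}\label{sign}
For each datum there is a sign $\varepsilon$ such that $\hat\theta(x)=\varepsilon\hat\varphi(x)\neq0$ for all $p$-elements $x\in H$ with image in $\X$.
\end{lem}

\begin{proof}
By Lemma \ref{link} and (G2), both values are $\pm\theta^*(1)$. They are congruent modulo $p$ to $\theta(1)$ and $\varphi(1)$, respectively. As $p$ is odd, this determines their quotient.
\end{proof}

\begin{lem}\label{pdesc}
Let $\alpha$ be a Glauberman class for $(\Gamma,\X)$.
\begin{itemize}
\item[(i)] If $N$ is a normal $p$-subgroup of $\Gamma$, then $\alpha$ is inflated from a Glauberman class of $\Gamma/N$.
\item[(ii)] The restriction of $\alpha$ to $\bC_\Gamma(x)$ is trivial for every $x\in\X$.
\end{itemize}
\end{lem}

\begin{proof}
Let $R$ be a Sylow $p$-subgroup of the preimage of $N$ in $H$. By the Frattini argument, $\bN_H(R)$ maps onto $\Gamma$. Taking Glauberman correspondents with respect to $R$, consider
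\[
\bigl(\bN_G(R)/R,\ \bN_H(R)/R,\ \bC_L(R)R/R,\ \theta^*,\ \varphi^*\bigr).
\]
The multiplicity condition holds by \eqref{cong}. A $p$-element of $\bN_H(R)/R$ with image in $\X N/N$ is represented by a $p$-element of $\bN_H(R)$ with image in $\X$, so the centralizer condition holds as well. Thus we have a datum for $\Gamma/N$. Its class inflates to $\alpha$ by Theorem \ref{dade}, applied to $\theta$ and to $\varphi$.

For (ii), apply this construction to $\bC_\Gamma(x)$ with $N=\langle x\rangle$. Then $\bC_L(R)=\bC_M(R)$ and $\theta^*=\varphi^*$, so the new datum has trivial class.
\end{proof}

For $F\le\Gamma$, we write $L_F$ and $M_F$ for the preimages of $F$ in $G$ and $H$. Given an extension of $\varphi$ to $H$, we write $\varphi_F$ for its restriction to $M_F$. Suppose that $[\theta]$ is inflated from $\bar\alpha\in H^2(\Gamma/F,\CC^\times)$, where $F\trianglelefteq\Gamma$. Then $\theta$ has a $G$-invariant extension $\theta_F$ to $L_F$ with $[\theta_F]=\bar\alpha$. To obtain it, restrict a projective representation whose factor set is inflated from $\Gamma/F$.

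\begin{lem}\label{qdesc}
Suppose that $\varphi$ extends to $H$. Let $C$ be a normal $p'$-subgroup of $\Gamma$ and let $\theta_C$ be a $G$-invariant extension of $\theta$ to $L_C$. Then
\[
\Lambda=\{\lambda\in\Irr(C)\mid(\theta_C\lambda,\varphi_C)\text{ is linked}\}
\]
is a $\Gamma$-orbit on which each element of $\X$ has exactly one fixed point. If $\Lambda=\{\lambda\}$, then $[\theta_C][\lambda]$ is a Glauberman class of $\Gamma/C$.
\end{lem}

\begin{proof}
By (G3), a character linked to $\varphi_C$ lies over $\theta$. By Gallagher's theorem, it equals $\theta_C\lambda$ for a unique $\lambda$. So the first assertion is Lemma \ref{link}(ii) for $G=L_CH$. Two $p$-elements in the same coset of $C$ are conjugate, so every $p$-element of $H$ with image in $\X C/C$ lies in $\X(G,H)$. If $\Lambda=\{\lambda\}$, it follows that $(G,H,L_C,\theta_C\lambda,\varphi_C)$ is a datum for $\Gamma/C$.
\end{proof}

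The following is the key step beyond $p$-solvable groups.

\begin{thm}\label{sdesc}
Suppose that $\Gamma$ is $\X$-connected. Let $N=S_1\times\dots\times S_k$ be a nonabelian minimal normal subgroup of $\Gamma$ with $|S_i|_p=p$. Then every Glauberman class $\alpha$ for $(\Gamma,\X)$ is inflated from a Glauberman class of $\Gamma/N$.
\end{thm}

\begin{proof}
Let $Q=Q_1\times\dots\times Q_k\in\Syl_p(N)$ and $J=\bN_\Gamma(Q)$. Then $J<\Gamma=NJ$, and every element of $\X$ is $N$-conjugate to an element of $J$. Since $\Gamma$ is $\X$-connected, some $\bar x\in\X\cap J$ is not full on $N$. Number the factors so that $\bar x$ centralizes the subgroup $D$ of \eqref{diag}, formed from an orbit $S_1,\dots,S_\ell$.

\underline{Step 1: $\alpha$ is inflated from some $\bar\alpha\in H^2(\Gamma/N,\CC^\times)$.} As the $S_i$ are perfect, the restriction of $\alpha$ to $N$ is the product of its restrictions $\alpha_i$ to the $S_i$. These are permuted transitively by $\Gamma$. The restriction of $\alpha$ to $D\cong S_1$ is $\alpha_1^\ell$, and it is trivial by Lemma \ref{pdesc}(ii). Since $\ell$ is a power of $p$, we get $\alpha_1=1$. So $\alpha$ is trivial on $N$. As $N$ is perfect, the inflation--restriction sequence gives $\bar\alpha$, of $p'$-order.

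It remains to show that $\bar\alpha$ is a Glauberman class. Write $\bC_{S_i}(Q_i)=Q_i\times C_i$ and $C=C_1\times\dots\times C_k$. We restrict $\alpha$ to $J$ and descend along the normal series
\[
1\le C\le CQ\le J\cap N .
\]

\underline{Step 2: descent to $J/C$.} Choose a datum for $\alpha$ in which $\varphi$ extends to $H$, and an invariant extension $\theta_N$ of $\theta$ with $[\theta_N]=\bar\alpha$. For $F\le N$, let $\theta_F$ be its restriction to $L_F$. Let $x\in H$ be a $p$-element with image $\bar x$. In this step Glauberman correspondents are taken with respect to $\langle x\rangle$.

Let $F\le N$ be an $\bar x$-invariant $p'$-subgroup. Canonical extensions are compatible with restriction from $L_F\langle x\rangle$ to $L_{F'}\langle x\rangle$ for invariant $F'\le F$. So (G2) shows that $\theta_F^*$ restricts to $\theta_{F'}^*$, and likewise for $\varphi$. In particular, $\theta_F^*$ and $\varphi_F^*$ are extensions of $\theta^*=\varphi^*$ to the group $\bC_{L_F}(x)=\bC_{M_F}(x)$. Hence
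\[
\varphi_F^*=\theta_F^*\,u_F
\]
for a unique linear character $u_F$ of $\bC_F(\bar x)$. The characters $u_F$ are compatible with restriction. They are also compatible with conjugation by $\bC_\Gamma(\bar x)$, which is the image of $\bC_H(x)$.

If $F$ is a Sylow $q$-subgroup of $D$ with $q\ne p$, it follows that $u_F$ takes equal values on $D$-conjugate elements. Since $D$ is perfect, the focal subgroup theorem gives $u_F=1$. Therefore $u_C$ is trivial on $C\cap D$.

Apply Lemma \ref{qdesc} to $C\trianglelefteq J$, and let $\lambda=\lambda_1\times\dots\times\lambda_k$ be the member of $\Lambda$ fixed by $\bar x$. The product of the canonical extensions of $\theta_C$ and $\lambda$ is that of $\theta_C\lambda$. So (G2) gives $\varphi_C^*=(\theta_C\lambda)^*=\theta_C^*\lambda^*$, that is, $\lambda^*=u_C$. By (G1), $\lambda(d)\equiv\lambda(1)\pmod p$ for $d\in C\cap D$. Taking $d=c\,c^{\bar x}\cdots c^{\bar x^{\ell-1}}$, we find
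\[
\lambda_1(c)^\ell\equiv\lambda_1(1)^\ell\pmod{\mathfrak p}\qquad(c\in C_1),
\]
where $\mathfrak p$ is a maximal ideal of the ring of algebraic integers containing $p$. As $\ell$ is a power of $p$, we get $\lambda_1(c)\equiv\lambda_1(1)\pmod{\mathfrak p}$. Since $C_1$ is a $p'$-group, $\sum_c\lambda_1(c)\neq0$. Thus $\lambda_1=1$.

The set $I=\{i\mid\lambda_i=1\}$ is therefore nonempty. Its $J$-orbit, which is also its $\Gamma$-orbit, is a quotient of $\Lambda$. So each element of $\X$ has exactly one fixed point on this orbit. By connectedness $I$ is $\Gamma$-invariant, and hence $\lambda=1$. By Lemma \ref{qdesc}, the inflation of $\bar\alpha$ to $J/C$ is a Glauberman class.

\underline{Step 3: descent to $J/CQ$.} Inflation through a normal $p$-subgroup is injective on classes of $p'$-order. So Lemma \ref{pdesc}(i) shows that the inflation of $\bar\alpha$ to $J/CQ$ is a Glauberman class.

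\underline{Step 4: descent to $\Gamma/N$.} The group $E=(J\cap N)/CQ$ is a direct product of cyclic $p'$-groups $E_i\le\Aut(Q_i)$. Take a datum for the class of Step 3 in which $\varphi$ extends, and apply Lemma \ref{qdesc} to $E$, with $[\theta_E]=\bar\alpha$. Since $E$ is abelian, the orbit $\Lambda$ is a set for $J/(J\cap N)\cong\Gamma/N$. By connectedness it consists of one character $\mu=\mu_1\times\dots\times\mu_k$. Thus $\bar\alpha[\mu]$ is a Glauberman class of $\Gamma/N$.

Finally, $\mu_1$ extends to the cyclic group $\Aut(Q_1)$, and so defines a linear character of $\bN_J(S_1)$ that is trivial on $J\cap S_i$ for $i\neq1$. Compose it with the transfer from $J$ to $\bN_J(S_1)$. As $\mu$ is invariant, the resulting linear character of $J$ restricts to $\mu$ on $J\cap N$. Hence $[\mu]=1$, and $\bar\alpha$ is a Glauberman class.
\end{proof}

\section{The Subnormalizer Conjecture}\label{Main}

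Let $\alpha\in H^2(\Gamma,\CC^\times)$ have $p'$-order and let $a\in\alpha$ be $p$-normal. We call $\alpha$ \textbf{neutral} on $\X$ if $T(\Gamma,b)=T(\Gamma,ab)$ on $\X$ for every cocycle $b$. This does not depend on the choice of $a$. We prove the following two statements by simultaneous induction.
\begin{itemize}
\item[$\mathbf F(n)$:] If $\Gamma\in\mathcal{C}_p$, $|\Gamma|\le n$ and $\Delta\le\Gamma$, then $T(\Gamma,b)=T(\Delta,b)$ on $\X(\Gamma,\Delta)$ for every cocycle $b$.
\item[$\mathbf G(n)$:] If $\Gamma\in\mathcal{C}_p$ and $|\Gamma|\le n$, then every Glauberman class for $(\Gamma,\X)$ is neutral on $\X$.
\end{itemize}

Let $U\le H$, let $\X$ be a normal subset of $H$, and let $f$ be a function on $\X\cap U$ that is invariant under $U$-conjugation. For $x\in\X$, put
\[
(I_U^Hf)(x)=\sum f(txt^{-1}),
\]
where the sum runs over the cosets $Ut$ in $H$ with $txt^{-1}\in U$. This linear map computes the values of induced characters on $\X$.

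\begin{lem}\label{core}
Assume $\mathbf F(m)$. Let $K\le H\le G$, where $K\trianglelefteq G$ and $G/K\in\mathcal{C}_p$ has order at most $m$. If $\Theta\subseteq\Irr(K)$ is $G$-stable, then the irreducible characters of $G$ and of $H$ over members of $\Theta$ have the same table on $\X=\X(G,H)$.
\end{lem}

\begin{proof}
We may assume that $\Theta$ is one orbit. If no member of $\Theta$ is fixed by an element of $\X$, then both tables are empty, by the Clifford correspondence. Otherwise choose such a member $\theta$. By Lemma \ref{fix}(ii), the only characters of $H$ that contribute lie over $\theta$. The same lemma shows that $\psi^G$ agrees with $I_{H_\theta}^H\psi$ on $\X$ for $\psi\in\Irr(G_\theta|\theta)$.

By $\mathbf F(m)$ and \eqref{cliff}, we have $T(G_\theta|\theta)=T(H_\theta|\theta)$ on $\X\cap H_\theta\subseteq\X(G_\theta,H_\theta)$. The indices $|G:H|$ and $|G_\theta:H_\theta|$ are prime to $p$, so $|G:G_\theta|_p=|H:H_\theta|_p$. Now apply $I_{H_\theta}^H$ and (T1).
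\end{proof}

\begin{lem}\label{infl}
Assume $\mathbf G(m)$. Let $N\trianglelefteq\Gamma$, where $\Gamma/N\in\mathcal{C}_p$ has order at most $m$. Then the inflation of a Glauberman class for $(\Gamma/N,\X N/N)$ is neutral on $\X$.
\end{lem}

\begin{proof}
Let $a$ be a $p$-normal cocycle in the given class, realized by a central extension of $\Gamma/N$ with $p'$-kernel $Z_a$ and character $\nu_a$. Let $(G,Z,\nu)$ realize a cocycle $b$ on $\Gamma$, and let $K$ be the preimage of $N$. Let $\hat G$ be the fiber product of these two groups over $\Gamma/N$. Its $p$-elements are identified with those of $G$. We must compare the characters of $\hat G$ over $\nu\times1$ with those over $\nu\times\nu_a$.

For $\eta\in\Irr(K|\nu)$, the characters $\eta\times1$ and $\eta\times\nu_a$ of $K\times Z_a$ have the same stabilizer $U$. Let $\Delta$ be its image in $\Gamma/N$. By \eqref{cliff}, the irreducible characters of $U$ over them are given on $p$-elements by $(\tr\cP)\xi$, with the same $\cP$. Here $\xi$ runs over $\Irr(\Delta,b_1)$ and $\Irr(\Delta,ab_1)$, respectively, for some cocycle $b_1$. By $\mathbf G(m)$, these two sets have the same table on $\Delta\cap\X N/N$. Now induce from $U$ and take the union over the orbits of $\eta$.
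\end{proof}

\begin{lem}\label{coprime}
Assume $\mathbf F(m)$ and $\mathbf G(m)$. Let $G=LH$, where $L$ is a normal $p'$-subgroup. Let $Z\le H$ be a central $p$-subgroup of $G$ such that $G/LZ\in\mathcal{C}_p$ has order at most $m$. Then
\[
T(G|\theta)=T(H|\varphi)\quad\text{on }\X=\X(G,H)
\]
for every linked pair $(\theta,\varphi)$. Moreover, $T(G)$ and $T(H)$ are the unions of these tables over representatives of the $H$-orbits of linked pairs.
\end{lem}

\begin{proof}
The last assertion follows from Lemma \ref{link} and the Clifford correspondence. Let $M=L\cap H$ and $U=H_\theta\cap H_\varphi$. By Lemma \ref{link}(ii), the nonempty set $\X\cap U$ lies in both $\X(G_\theta,LU)$ and $\X(H_\varphi,U)$. Lemma \ref{core}, applied over $LZ$ and over $MZ$, gives
\[
T(G_\theta|\theta)=T(LU|\theta),\qquad T(H_\varphi|\varphi)=T(U|\varphi)\qquad\text{on }\X\cap U.
\]

The tuple $(LU,U,L,\theta,\varphi)$ is a datum for $U/M$ and the image of $\X\cap U$. By Lemma \ref{pdesc}(i), its class is inflated from a Glauberman class of $U/MZ$. It is therefore neutral, by Lemma \ref{infl}. Combining this with \eqref{cliff} and Lemmas \ref{can} and \ref{sign}, we get $T(LU|\theta)=T(U|\varphi)$. Thus $T(G_\theta|\theta)=T(H_\varphi|\varphi)$ on $\X\cap U$.

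Let $x\in\X$. By Lemma \ref{link}, the $x$-invariant conjugates of $\theta$ correspond bijectively to the $x$-invariant $H$-conjugates of $(\theta,\varphi)$, and so do the $x$-invariant conjugates of $\varphi$. Hence induction from $G_\theta$ to $G$ and induction from $H_\varphi$ to $H$ are both given on $\X$ by $I_U^H$. Since $|G:G_\theta|_p=|H:U|_p=|H:H_\varphi|_p$, the result follows from (T1).
\end{proof}

\begin{thm}\label{ind}
The statements $\mathbf F(n)$ and $\mathbf G(n)$ hold for all $n$.
\end{thm}

\begin{proof}
Both are trivial for $n=1$. Let $|\Gamma|=n>1$, and assume $\mathbf F(n-1)$ and $\mathbf G(n-1)$.

\medskip\noindent\textit{Proof of $\mathbf F(n)$.} We may assume that $\Delta<\Gamma$ and that $\X=\X(\Gamma,\Delta)$ is nonempty. By Lemma \ref{fix}(i) and $\mathbf F(n-1)$, we may also assume that $\Delta$ is maximal. Let $(G,Z,\nu)$ realize $b$, let $H$ be the preimage of $\Delta$, and let $N$ be a minimal normal subgroup of $\Gamma$. If $N\le\Delta$, apply Lemma \ref{core} to the preimage $K$ of $N$, with $\Theta=\Irr(K|\nu)$. So suppose that $\Gamma=N\Delta$. As $p\nmid|\Gamma:\Delta|$, the group $N$ is not a $p$-group.

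\underline{Case $p\nmid|N|$:} The preimage of $N$ is $Z_p\times L$, where $L$ is a normal $p'$-subgroup and $G=LH$. Linked characters lie over the same character of $Z_{p'}$. So Lemma \ref{coprime} and (T2) give $T(G|\nu)=T(H|\nu)$.

\underline{Case $p\mid|N|$:} Here $N=S_1\times\dots\times S_k$ is nonabelian with $|S_i|_p=p$, and $\Delta$ contains some $Q\in\Syl_p(N)$. We claim that every $x\in\X$ is full. Otherwise $\Delta\ge\bC_\Gamma(x)$ contains the subgroup $D$ of \eqref{diag}. Then the nontrivial group $\Delta\cap S_1$ is normalized by $D$, hence by $S_1$, and so $S_1\le\Delta$. Since $\Delta$ permutes the factors transitively, we get $N\le\Delta$, a contradiction.

Let $J=\bN_\Gamma(Q)<\Gamma$. By Lemma \ref{fix}(i), the set $\X\cap J$ lies in $\X(J,J\cap\Delta)$. As its elements are full, it also lies in $\X(\Delta,J\cap\Delta)$. So Proposition \ref{wreath} and $\mathbf F(n-1)$ give
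\[
T(\Gamma,b)=T(J,b)=T(J\cap\Delta,b)=T(\Delta,b)\qquad\text{on }\X\cap J .
\]
Every element of $\X$ is $\Delta$-conjugate to an element of $J$, so the outer equality holds on $\X$.

\medskip\noindent\textit{Proof of $\mathbf G(n)$.} Let $\alpha$ be the class of a datum $(G,H,L,\theta,\varphi)$ for $(\Gamma,\X)$. Choose $\cP$ and $\cQ$ associated with $\theta$ and $\varphi$ as in Lemma \ref{can}, with $p$-normal factor sets $c$ and $c'$. Put $a=c/c'\in\alpha$, and let $b$ be any cocycle on $\Gamma$.

Suppose first that $\Gamma$ is not $\X$-connected. Then there is $\Delta<\Gamma$ such that $\X\cap\Delta$ lies in $\X(\Gamma,\Delta)$ and meets every conjugacy class in $\X$. By $\mathbf F(n)$ and $\mathbf G(n-1)$,
\[
T(\Gamma,b)=T(\Delta,b)=T(\Delta,ab)=T(\Gamma,ab)\qquad\text{on }\X\cap\Delta .
\]
As $a$ is $p$-normal, conjugating a $p$-element changes the values of $b$-projective and $ab$-projective characters by the same scalar. So the equality holds on $\X$.

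Now let $\Gamma$ be $\X$-connected and let $N$ be a minimal normal subgroup. If $p$ divides $|N|$, then $\alpha$ is inflated from a Glauberman class of $\Gamma/N$, by Lemma \ref{pdesc}(i) or Theorem \ref{sdesc}. It is then neutral by Lemma \ref{infl}.

Finally, let $N$ be a $p'$-group. Let $(\tilde\Gamma,Z,\nu)$ realize $bc$, and let $\tilde G$ and $\tilde H$ be the fiber products of $G$ and $H$ with $\tilde\Gamma$ over $\Gamma$. By Clifford theory, $\Irr(\tilde G|\theta\times\nu)$ consists of the products $(\tr\cP)\xi$ with $\xi\in\Irr(\Gamma,b)$. Likewise, $\Irr(\tilde H|\varphi\times\nu)$ consists of the products $(\tr\cQ)\xi$ with $\xi\in\Irr(\Gamma,ab)$. By Lemma \ref{sign}, it suffices to show that
\begin{equation}\label{last}
T(\tilde G|\theta\times\nu)=T(\tilde H|\varphi\times\nu)\qquad\text{on }\X(\tilde G,\tilde H).
\end{equation}

The preimage of $N$ in $\tilde G$ is $Z_p\times L_1$, where $L_1$ is a normal $p'$-subgroup. We have $\tilde G=L_1\tilde H$ and $|\tilde G:L_1Z_p|<n$, so Lemma \ref{coprime} applies. If $(\eta,\psi)$ is a linked pair for $L_1$ and $L_1\cap\tilde H$, then (G3) shows that $\eta$ lies over $\theta\times\nu_{Z_{p'}}$ if and only if $\psi$ lies over $\varphi\times\nu_{Z_{p'}}$. Taking the union over the orbits of such pairs and using (T2), we obtain \eqref{last}.
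\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $K$ be the core of $H$ in $G$. By Theorem \ref{ind}, we can apply Lemma \ref{core} with $\Theta=\Irr(K)$. It gives $T(G)=T(H)$ on $\X(G,H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $H=\Sub_G(x)$. Then $x\in\X(G,H)$ by Lemma \ref{fix}(i). The bijection of Theorem \ref{thmB} maps $\Irr^x(G)$ onto $\Irr^x(H)$ and has properties (I) and (II).
\end{proof}

\begin{thebibliography}{99}

\bibitem{D1} E. C. Dade, Blocks with cyclic defect groups, \emph{Ann. of Math.} \textbf{84} (1966), 20--48.

\bibitem{D2} E. C. Dade, A correspondence of characters, in \emph{The Santa Cruz Conference on Finite Groups}, Proc. Sympos. Pure Math. \textbf{37}, 1980, 401--403.

\bibitem{F} W. Feit, \emph{The Representation Theory of Finite Groups}, North-Holland, 1982.

\bibitem{I} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

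\bibitem{IMN} I. M. Isaacs, G. Malle and G. Navarro, A reduction theorem for the McKay conjecture, \emph{Invent. Math.} \textbf{170} (2007), 33--101.

\bibitem{KS} S. Koshitani and B. Sp\"ath, The inductive Alperin--McKay and blockwise Alperin weight conditions for blocks with cyclic defect groups and odd primes, \emph{J. Group Theory} \textbf{19} (2016), 777--813.

\bibitem{Ma} G. Malle, Picky elements, subnormalisers, and character correspondences, \emph{Forum Math. Sigma} \textbf{13} (2025).

\bibitem{MS} G. Malle and A. A. Schaeffer Fry, The Picky Conjecture for groups of Lie type, arXiv:2510.18397.

\bibitem{MM} J. Mart\'inez Madrid, The Picky and Subnormalizer Conjectures for symmetric groups, arXiv:2508.05180.

\bibitem{Mo} A. Moret\'o, Alperin's Main Problem of Block Theory, arXiv:2605.11988.

\bibitem{MNR} A. Moret\'o, G. Navarro and N. Rizo, Character values of $p$-solvable groups on picky elements, arXiv:2506.11670.

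\bibitem{N} G. Navarro, \emph{Character Theory and the McKay Conjecture}, Cambridge University Press, 2018.

\bibitem{NTV} G. Navarro, P. H. Tiep and C. Vallejo, Brauer correspondent blocks with one simple module, \emph{Trans. Amer. Math. Soc.} \textbf{371} (2019), 903--922.

\bibitem{So} G. A. L. Souza, Subnormalizers and character correspondences in $p$-solvable groups, arXiv:2605.22669.

\bibitem{T} A. Turull, Above the Glauberman correspondence, \emph{Adv. Math.} \textbf{217} (2008), 2170--2205.

\end{thebibliography}

\end{document}
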